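# Sobol' Decompositions of Dependence Measures: a Classification, with Emphasis on Target Sensitivity Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract**

For independent factors, the variance splits into nonnegative main effects and interactions. Such a decomposition has long been sought for the more general dependence measures used in sensitivity analysis. We determine which measures have one, among all those which are monotone with respect to information and mildly continuous. They are exactly the power series, with nonnegative coefficients, in the centered law of the pick-and-freeze pair. A measure which is not a function of this law has a negative term on some model with five factors. With $d$ factors, the absolute values of its terms can add up to $(\sqrt2-o(1))^d$, and the constant $\sqrt2$ is optimal. For mutual information, total variation and Hellinger distance, the growth rate is $3$, the largest possible. In target sensitivity analysis, it follows that every nonzero decomposable measure ranks the factors like the Sobol' index, and degenerates with it for rare events. Mutual information instead recovers the importance factors of first-order reliability methods, and is extremal in that respect.

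## 1 Introduction

Sensitivity analysis offers many ways of quantifying the influence of a group of factors. Few of them say how this influence is shared between the members of the group. This work explains why.

A *model* consists of independent *factors* $X_1,\dots,X_d$ and of a *phenomenon* $Y=f(X_1,\dots,X_d)$. All random variables take values in Polish spaces. The law $\pi$ of the phenomenon is fixed, is not a Dirac mass, and has support $\mathcal Y$. For $I\subset\{1,\dots,d\}$, we write $X_I\overset{\text{def}}=(X_i)_{i\in I}$.

### 1.1 Object and Goals

Given a set function $h$ over the subsets of $\{1,\dots,d\}$, we define its Möbius coefficients and its norm by
$$\hat h(I)\overset{\text{def}}=\sum_{J\subset I}(-1)^{|I\setminus J|}h(J),\qquad \|h\|\overset{\text{def}}=\sum_I|\hat h(I)|\le 3^d\max_I|h(I)|.\tag{1.1}$$

Let DM be a dependence measure. There is only one way of writing
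$$\mathrm{DM}(X_I,Y)=\sum_{J\subset I}\mathrm{DM}_J\quad\text{for all }I,$$
which is to take for *terms* $\mathrm{DM}_J$ the Möbius coefficients of $I\mapsto \mathrm{DM}(X_I,Y)$. We call DM *decomposable* if its terms are nonnegative on every model. This is the property which lets one read Sobol' indices as percentages, and a total-order index as the sum of all the contributions of a factor.

One might tolerate negative terms if they remain moderate. We thus also study
$$W_d(\mathrm{DM})\overset{\text{def}}=\sup\Big\{\sum_I|\mathrm{DM}_I| : \text{models with } d \text{ factors}\Big\}.$$

Our starting point is the study of Raguet and Marrel (2018). They advocate dependence measures for *target* sensitivity analysis, which concerns the occurrence of $Y$ in a critical domain. They ask that these measures increase with the information carried by the factors. They also try total-order versions, note that these lack the justification available for the variance, and call for a better understanding of groups of factors and of low critical probabilities. Our goal is to find every measure for which such a justification exists, and to determine how these measures behave for rare events.

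### 1.2 Review on Existing Approaches

#### 1.2.1 Known Decompositions

The decomposition of the variance goes back to Hoeffding (1948), and its use in sensitivity analysis to Sobol' (1993). Gamboa, Klein and Lagnoux (2018) carry it over to Cramér–von Mises indices. The closest work to ours is that of Da Veiga (2021), who proves it for all indices based on maximum mean discrepancy. He also decomposes the Hilbert–Schmidt independence criterion, for kernels tailored to the laws of the factors. These results are sufficient conditions, and we know of no converse.

#### 1.2.2 Other Dependence Measures

No nonnegative decomposition is available for the indices based on Csiszár divergences (Borgonovo, 2007; Da Veiga, 2015; Rahman, 2016) or on general contrasts (Fort et al., 2016). Da Veiga (2021) identifies this as an obstacle to their interpretation. Il Idrissi et al. (2023) and Mazo (2024) develop interaction terms for general measures, through Möbius inversion and factorial effects. For particular measures, terms of either sign are familiar, as with the interaction information of McGill (1954).

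The second-order part of the question is understood for functionals of the form $\mathrm E\,\Phi(\mathrm E[Y|X])-\Phi(\mathrm EY)$. For smooth $\Phi$ with $\Phi''>0$, they tensorize exactly when $1/\Phi''$ is concave (Latała and Oleszkiewicz, 2000; Chafaï, 2004; Boucheron et al., 2005). This leaves a large family, which includes the entropy.

#### 1.2.3 Reliability Sensitivity Analysis

For affine limit-state functions of Gaussian factors, Papaioannou and Straub (2021) relate target Sobol' indices to the first-order reliability method. In the same setting, Ullmann (2026) proves that the variance decomposition collapses onto a single interaction as the critical probability vanishes. It is natural to ask whether another decomposable measure avoids this collapse.

### 1.3 Contributions and Outline of the Paper

In § 2 we define the class of measures under study. We assume no formula, convexity or differentiability.

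In § 3 we state the main results. A decomposable measure depends only on the law of the pick-and-freeze pair, and measures without this property have exponentially large terms (theorem 3.1). We then list all decomposable measures (theorem 3.2). In particular, we obtain the converse of Da Veiga's theorem on maximum mean discrepancy.

In § 4 we show that the collapse for rare events affects all decomposable measures, and that mutual information escapes it. Two examples are worked out in § 5. The proofs are in appendix A.

## 2 Sensitivity Analysis with Admissible Dependence Measures

### 2.1 General Considerations

Let $\mathcal Q$ be a finite partition of $\mathcal Y$ into cells of positive probability. We write $Y^{\mathcal Q}$ for the variable obtained by keeping the cell which contains $Y$, and redrawing a point from $\pi$ conditioned on that cell. Its law is again $\pi$.

**Definition 2.1.** Let $\mathrm{DM}(X,Y)$ be a real number, defined whenever $Y\sim\pi$, depending only on the joint law, and vanishing for constant $X$. We call DM *admissible* if:

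(i) $\mathrm{DM}(X',Y)\le\mathrm{DM}(X,Y)$ whenever $X'$ and $Y$ are independent conditionally on $X$;

(ii) $\mathrm{DM}(X,Y_n)\to\mathrm{DM}(X,Y)$ whenever $Y_n\sim\pi$ and $\mathrm P(Y_n\ne Y)\to0$;

(iii) for some sequence of partitions $\mathcal Q_n$, we have $\mathrm{DM}(X,Y^{\mathcal Q_n})\to\mathrm{DM}(X,Y)$ for all pairs $(X,Y)$.

Condition (i) is the monotonicity required by Raguet and Marrel (2018, § 3.2.1), together with the rule that appending an independent dummy factor changes nothing. It implies $0\le \mathrm{DM}(X,Y)\le\mathrm{DM}(Y,Y)$, and that the terms of any model add up to $\mathrm{DM}(Y,Y)$. Condition (iii) is automatic when $\mathcal Y$ is finite.

### 2.2 Examples

Let $\psi$ be a convex, bounded, weakly continuous function of a probability distribution over $\mathcal Y$, with $\psi(\pi)=0$. The *average separation* $\mathrm E\,\psi(\mathrm P_{Y|X})$ is admissible. Indeed, (i) is Jensen's inequality. In (ii), the conditional laws converge in probability. They also do in (iii), when the cells have diameter at most $1/n$ outside a set of probability $1/n$.

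For finite $\mathcal Y$, this covers the Csiszár divergence dependence measures with a continuous finite generator. For compact $\mathcal Y$, it covers the indices built on a continuous transport cost, or on a continuous contrast with compact parameter set. It also covers the *kernel indices*
$$\mathrm E\,\big\|\mu_k(\mathrm P_{Y|X})-\mu_k(\pi)\big\|^2_{\mathcal H_k},\tag{2.1}$$
where $\mu_k$ is the mean embedding of a bounded continuous positive semidefinite kernel $k$.

Other admissible measures are the square correlation ratio $\eta^2(X,Y)=\mathrm V(\mathrm E[Y|X])/\mathrm V(Y)$, and the maximum correlation for finite $\mathcal Y$. So is any continuous nondecreasing function of finitely many admissible measures which vanishes at the origin.

The Hilbert–Schmidt independence criterion depends on how the factors are parametrized. It violates (i), and our results do not apply to it.

### 2.3 Replicates and Degree

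We call *replicates* of a pair $(X,Y)$ variables $Y^{(1)},Y^{(2)},\dots$ which, given $X$, are independent with law $\mathrm P_{Y|X}$. In a model, one obtains them for $X=X_I$ by freezing $X_I$ and redrawing the other factors.

**Definition 2.2.** The *degree* of DM is the least $q\ge1$ such that $\mathrm{DM}(X,Y)$ is determined by the law of $(Y^{(1)},\dots,Y^{(q)})$. It is infinite if there is no such $q$.

Particular indices based on more than two replicates are studied by Owen et al. (2014). The measures of degree at most two are the functions of the *centered pick-and-freeze law*
$$\Gamma(X,Y)\overset{\text{def}}=\mathrm P_{Y^{(1)},Y^{(2)}}-\pi\otimes\pi .$$
For instance, the kernel index in equation 2.1 equals $\int k\,\mathrm d\Gamma$. We write $\mathcal R$ for the set of all the signed measures $\Gamma(X,Y)$.

## 3 Decomposition of Dependence Measures

### 3.1 Measures of Degree Greater than Two

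For $q\geq3$, we set
$$\lambda_q\overset{\text{def}}=\max_{0\le\theta\le\pi/2}\big(2\cos^q\theta-\cos q\theta\big),$$
where, as in all angles below, $\pi$ is the usual constant. Then $\lambda_3=\max_{0\le c\le1}(3c-2c^3)=\sqrt2$. Moreover $\lambda_q\ge1+2\cos^q(\pi/q)$, so that $\lambda_q>1$ and $\lambda_q\to3$.

**Theorem 3.1.** *Let* DM *be admissible, of degree at least three.*

(i) *Some model with five factors has a negative term.*

(ii) *For every integer $q\ge3$ not exceeding the degree, $\liminf_{d\to\infty}W_d(\mathrm{DM})^{1/d}\ge\lambda_q$. In particular, this lower limit is at least $\sqrt2$.*

(iii) *If the degree is infinite, then $W_d(\mathrm{DM})^{1/d}\to3$.*

*Moreover, some admissible measure of degree three satisfies $W_d\le 2^{d/2}+3$ for all $d$.*

Since the terms have a fixed sum, the negative ones alone grow at these rates. By equation 1.1, the rate $3$ is the worst that a bounded set function can have.

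### 3.2 Classification

Measures of degree two need not be decomposable. The next result says which ones are.

**Theorem 3.2.** *An admissible measure is decomposable if, and only if,*
$$\mathrm{DM}(X,Y)=\sum_{\ell\ge1}G_\ell\big(\Gamma(X,Y),\dots,\Gamma(X,Y)\big)\quad\text{for all }(X,Y),\tag{3.1}$$
*where each $G_\ell$ is a symmetric $\ell$-linear form over the span of $\mathcal R$, nonnegative over $\mathcal R^\ell$.*

Kernel indices are linear terms in this series. Their products give examples of higher terms.

### 3.3 Application to the Usual Measures

Among average separations, only the linear term survives.

**Corollary 3.1.** *For an average separation, the following are equivalent:*

(a) *it is decomposable;*

(b) *it has no negative term on models with five factors;*

(c) $\liminf_d W_d^{1/d}<\sqrt2$;

(d) *it is a kernel index.*

The most common Csiszár divergence dependence measures lie at the other extreme.

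**Corollary 3.2.** *For the total variation and square Hellinger dependence measures, $W_d^{1/d}\to3$, whatever the law of the phenomenon. The same holds for the mutual information when this law is discrete with finite entropy.*

## 4 Consequences for Target and Conditional Sensitivity Analysis

In target analysis, the phenomenon is replaced by the indicator of the critical event. In §§ 4.1 and 4.2, $Y$ is thus a Bernoulli variable, whose parameter $p\in\,]0,1[$ is the critical probability.

### 4.1 Target Measures Are Functions of the Correlation Ratio

Here we can also describe all signed decompositions of bounded size. Let $W\overset{\text{def}}=\sup_dW_d$.

**Theorem 4.1.** *An admissible target measure satisfies $W(\mathrm{DM})<+\infty$ if, and only if,*
$$\mathrm{DM}(X,Y)=\sum_{\ell\ge1}a_\ell\,\big(\eta^2(X,Y)\big)^\ell\quad\text{with}\quad\sum_\ell|a_\ell|<+\infty .$$
*In that case $W(\mathrm{DM})=\sum_\ell|a_\ell|$, and* DM *is decomposable if, and only if, all the $a_\ell$ are nonnegative.*

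A nonzero decomposable target measure is therefore strictly increasing in $\eta^2$. It ranks all groups of factors, in all models, exactly as the correlation ratio does.

### 4.2 Low Critical Probabilities

We use the classical asymptotic regime of structural reliability (Breitung, 1984). The vector $X$ of factors is standard Gaussian in $\mathbb R^d$. The set $A\subset\mathbb R^d$ is closed. It has a unique point $x^*\neq0$ of minimal norm, which lies in the closure of its interior. We let $Y_\beta\overset{\text{def}}=1_{\beta A}(X)$ and $\beta\to+\infty$.

The first-order reliability method gives the group $I$ the importance
$$r_I\overset{\text{def}}=|x^*_I|^2/|x^*|^2 .$$

We call a measure *normalized* if $\mathrm{DM}(Y,Y)=1$. We call it *supermodular* if, on every model, $h\colon I\mapsto\mathrm{DM}(X_I,Y)$ satisfies $h(I\cup J)+h(I\cap J)\ge h(I)+h(J)$. This is weaker than decomposability. For a normalized measure, it still ensures that first-order indices add up to at most one, and that each is at most the corresponding total-order index.

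**Theorem 4.2.** *For each $\beta$, let $\mathrm{DM}^\beta$ be a normalized admissible measure for the law of $Y_\beta$.*

(i) *Suppose that $\sup_\beta W(\mathrm{DM}^\beta)<+\infty$, as is the case for decomposable measures. Then $\mathrm{DM}^\beta(X_I,Y_\beta)\to0$ for every $I$ with $r_I<1$.*

(ii) *The normalized mutual information is supermodular, and $\mathrm{MI}(X_I,Y_\beta)/\mathrm{MI}(Y_\beta,Y_\beta)\to r_I$ for every $I$.*

(iii) *If $A$ is a half-space and $\mathrm{DM}^\beta$ is supermodular, then $\mathrm{DM}^\beta(X_I,Y_\beta)\le r_I$ for every $I$.*

Part (i) extends the collapse proved by Ullmann (2026) from Sobol' indices to all decomposable measures, even those tuned to the critical probability. A factor carrying 99% of the squared norm of $x^*$ still receives a vanishing first-order index.

Parts (ii) and (iii) show that supermodularity, which is classical for mutual information, can be kept. On half-spaces, mutual information asymptotically reaches the largest values that this property allows. This supports the preference which Raguet and Marrel (2018) draw from their experiments.

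### 4.3 Conditional Analysis

Conditioning on a critical event can make two discrete factors equal. Under the conditioned probability, their interaction is then $-\mathrm{DM}(X_1,Y)$ for every admissible measure. No general nonnegative decomposition can thus be expected in conditional analysis. The hybrid correlation ratio of Raguet and Marrel (2018, § 4.2.3) avoids this, because it transforms the phenomenon and leaves the factors independent.

## 5 Analytical Illustrations

### 5.1 A Coincidence Event

Take three independent fair signs, the critical event being that they are all equal. A single factor carries no information. Given two factors, the conditional critical probability is $0$ or $1/2$, with equal chances. Writing $H=2-\frac34\log_23$ for the entropy of $Y$ in bits, the normalized terms are as follows.

| Measure | Each factor | Each pair | Triple |
|---|---|---|---|
| Correlation ratio | $0$ | $1/3$ | $0$ |
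| Mutual information | $0$ | $1-\frac1{2H}\approx0.384$ | $\frac3{2H}-2\approx-0.151$ |
| Total variation | $0$ | $2/3$ | $-1$ |

The proof of theorem 3.1 (i) uses a small, localized copy of this model.

### 5.2 A Parallel System

Take $d$ independent components, each failing with probability $a$, the critical event being that all fail. For a strict subgroup $I$, as $a\to0$,
$$\eta^2(X_I,Y)=\frac{a^{d-|I|}-a^d}{1-a^d}\to0,\qquad \frac{\mathrm{MI}(X_I,Y)}{\mathrm{MI}(Y,Y)}\to\frac{|I|}d .$$
By theorem 4.1, every normalized decomposable measure is at most $\eta^2$, and vanishes in the limit too.

## 6 Conclusion

Among measures which are monotone with respect to information and mildly continuous, a Sobol' decomposition exists only for the series of theorem 3.2. Any measure which depends on more than the pick-and-freeze pair has exponentially large terms on some models. For rare events, one must then choose between a full decomposition and first-order indices which do not degenerate. Mutual information provides the latter while remaining supermodular.

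Theorem 3.1 concerns the worst case, so a measure may still decompose over a restricted class of models. Identifying useful such classes is left open. So is the optimality of $\lambda_q$ for finite $q\ge4$.

## A Proofs

### A.1 Preliminary Reductions

We first allow the phenomenon to be a random function of the factors.

**Proposition A.1.** *Let $X_0,\dots,X_d$ be independent, let $Y\sim\pi$ be defined over the same space, and let $h(I)=\mathrm{DM}((X_0,X_I),Y)$ for $I\subset\{1,\dots,d\}$. Then $\|h\|\le W_{d+2}$. If some $\hat h(I)$ is negative, then some model with $d+2$ factors has a negative term.*

*Proof.* Without changing the joint law, we may write $Y=f(X_0,\dots,X_d,U)$, with $U$ uniform and independent of the $X_i$. In this model, $\hat h(I)=\mathrm{DM}_I+\mathrm{DM}_{I\cup\{0\}}$. ∎

Given a partition $\mathcal Q$, let $L$ be the cell containing $Y$, and set $\mathrm{DM}^{\mathcal Q}(X,L)\overset{\text{def}}=\mathrm{DM}(X,Y^{\mathcal Q})$. This is an admissible measure for a phenomenon with finitely many values. To check (ii), use the same redrawn point in each cell for all $n$.

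Suppose that DM has degree at least $q$. Then two pairs have the same law of $q-1$ replicates and different values of DM. By (iii), they have different values of $\mathrm{DM}^{\mathcal Q}$ for some $\mathcal Q$, and their cells still have the same law of $q-1$ replicates. Thus $\mathrm{DM}^{\mathcal Q}$ has degree at least $q$.

Moreover, every set function $h$ in proposition A.1 for $\mathrm{DM}^{\mathcal Q}$ is also one for DM. All our lower bounds go through that proposition, so it suffices to prove them for finite $\mathcal Y$.

Let then $\mathcal Y=\{0,\dots,N\}$. We identify a distribution $\mathrm Q$ with the vector $(\mathrm Q(j)-\pi(j))_{1\le j\le N}$. These vectors form a simplex $K\subset\mathbb R^N$, whose interior $K^\circ$ contains $0$. Let $\mathcal M$ be the set of centered probability measures over $K$.

The conditional law $\mathrm P_{Y|X}$ becomes a random vector $Z$ with $\mathrm P_Z\in\mathcal M$, and every element of $\mathcal M$ arises in this way. Knowing the law of $q$ replicates is equivalent to knowing the moments of $Z$ up to order $q$. We write $\mu\preceq\nu$ if $\int\varphi\,\mathrm d\mu\le\int\varphi\,\mathrm d\nu$ for all continuous convex $\varphi$.

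**Proposition A.2.** *We have $\mathrm{DM}(X,Y)=F(\mathrm P_Z)$, where $F\colon\mathcal M\to\mathbb R$ is weakly continuous and nondecreasing for $\preceq$.*

*Proof.* The vector $Z$ is a function of $X$, and $X$ is independent of $Y$ given $Z$. By (i), $\mathrm{DM}(X,Y)=\mathrm{DM}(Z,Y)$, which depends only on $\mathrm P_Z$.

If $\mu_n\to\mu$ weakly, realize them as the laws of functions $Z_n\to Z$ of one uniform variable $X$, the convergence being almost sure. Draw $Y_n$ and $Y$ from $Z_n$ and $Z$ by inverting the distribution functions at a common independent uniform variable. Then $\mathrm P(Y_n\ne Y)\to0$, and (ii) gives continuity.

If $\mu\preceq\nu$, the theorem of Strassen (1965) provides $Z\sim\mu$ and $Z'\sim\nu$ with $\mathrm E[Z'|Z]=Z$. Given both, draw $Y$ from $Z'$. Its conditional law given $Z$ is $Z$, so (i) gives $F(\mu)\le F(\nu)$. ∎

This is the usual comparison of experiments of Blackwell (1953).

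Below, we identify a function over $K$ with the measure of which it is the Lebesgue density, and $\partial_u$ is the derivative in direction $u$. We use the following fact: if $R\in C_c^\infty(K^\circ)$ is nonnegative, then $\int\varphi\,\partial_u^2R\ge0$ for all convex $\varphi$. Adding $\partial_u^2R$ to a measure thus increases it for $\preceq$.

### A.2 A Local Expansion

The functional $F$ need not be differentiable. We smooth it in finitely many directions, and use monotonicity to control the remainder.

Given $\rho\in C_c^\infty(K^\circ)$, $u\in\mathbb R^N$ and a bounded real random variable $\zeta$, let
$$\sigma_\zeta\overset{\text{def}}=\mathrm E\,\rho(\cdot-\zeta u)-\rho .$$

**Proposition A.3.** *Suppose that the degree is at least $q\ge3$, and let $n\ge q$. There exist $u$, a function $\rho\ge0$, a number $w_0>0$, and a random element $\nu$ of $\mathcal M$ with $\nu\ge\rho$, with the following property.*

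*For $|w|\le w_0$, the set $\operatorname{supp}\rho+wu$ lies in $K$. For every centered $\zeta$ with $|\zeta|\le1$ and moments $m_j=\mathrm E\,\zeta^j$,*
$$\Psi(w\zeta)\overset{\text{def}}=\mathrm E\,F(\nu+\sigma_{w\zeta})=\sum_{\ell=0}^nc_\ell(\zeta)\,w^\ell+O(|w|^{n+1}),\tag{A.1}$$
*uniformly in $\zeta$. Each $c_\ell(\zeta)$ is a fixed polynomial in $m_2,\dots,m_n$, homogeneous of weight $\ell$ when $m_j$ has weight $j$. The coefficient of $m_q$ in $c_q$ is nonzero.*

*Proof. Step 1: two regular measures which $F$ separates.* There are two elements of $\mathcal M$ with equal moments up to order $q-1$ and different values of $F$. We modify both as follows.

- Contract them by a factor $t<1$.
- Convolve them with a smooth even density $\omega$ such that $tK+\operatorname{supp}\omega\subset K^\circ$.
- Mix them, in a small proportion, with an element of $\mathcal M$ which dominates a positive multiple of Lebesgue measure over $K$.

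Such an element exists: mix the uniform law with a Dirac mass at a small negative multiple of its barycenter.

By continuity, we obtain $\mu_0,\mu_1\in\mathcal M$ with $F(\mu_0)\ne F(\mu_1)$, both dominating a constant density $c>0$ over $K$. Their difference is
$$\mu_1-\mu_0=\int\omega(\cdot-z)\,\tau(\mathrm dz),$$
where the signed measure $\tau$ over $tK$ annihilates the polynomials of degree less than $q$. Taylor's formula gives
$$\mu_1-\mu_0=\frac{(-1)^q}{(q-1)!}\int\!\!\int_0^1(1-s)^{q-1}(\partial_z^q\omega)(\cdot-sz)\,\mathrm ds\,\tau(\mathrm dz).$$

Choose vectors $u_j$ whose $q$-th tensor powers form a basis of the symmetric $q$-tensors. Then $\partial_z^q=\sum_jb_j(z)\partial_{u_j}^q$, with polynomials $b_j$. Hence $\mu_1-\mu_0$ is a finite linear combination of functions $\partial_{u_j}^q\rho_j$, with $\rho_j\in C_c^\infty(K^\circ)$. Each $\rho_j$ is a difference of two nonnegative such functions. After splitting, rescaling and relabeling, we may assume $0\le\rho_j\le c/4$.

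*Step 2: smoothing.* Let $\chi\in C_c^\infty(K^\circ)$ be nonnegative and equal to $1$ in a neighborhood of the supports of all the $\rho_j$. Let $\mathcal E$ be the finite-dimensional space spanned by the functions $\partial_{u_j}^2\chi$ and $\partial_{u_j}^\ell\rho_j$, for $2\le\ell\le n$. Its elements have zero mass and zero first moments, and it contains $\mu_1-\mu_0$.

Let $\Theta$ be a random element of $\mathcal E$ with a smooth compactly supported density, such that $\|\Theta\|_\infty\le c/4$. Define
$$\tilde F(\mu)\overset{\text{def}}=\mathrm E\,F(\mu+\Theta)\qquad\text{for }\mu\in\mathcal M,\ \mu\ge c/2 .$$
This functional is nondecreasing for $\preceq$. For $\mu$ on the segment $[\mu_0,\mu_1]$, the map $e\mapsto\tilde F(\mu+e)$ is $C^\infty$ near $0$ in $\mathcal E$, being the convolution of a continuous function with a smooth density.

Taking $\Theta$ small enough ensures $\tilde F(\mu_0)\ne\tilde F(\mu_1)$. By the mean value theorem, there are a point $\mu_*$ of the segment and an index $j$ such that the derivative $\kappa$ of $\tilde F$ at $\mu_*$ in the direction $\partial_{u_j}^q\rho_j$ is nonzero. We set $u=u_j$, $\rho=\rho_j$ and $\nu=\mu_*+\Theta$. Then $\nu\ge3c/4\ge\rho$, and $\Psi(w\zeta)=\tilde F(\mu_*+\sigma_{w\zeta})$.

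*Step 3: expansion.* Since $\zeta$ is centered, Taylor's formula gives $\sigma_{w\zeta}=P+\partial_u^2R$, where
$$P=\sum_{\ell=2}^n\frac{(-w)^\ell m_\ell}{\ell!}\,\partial_u^\ell\rho,\qquad R=\frac{(-w)^{n+1}}{n!}\,\mathrm E\Big[\zeta^{n+1}\!\int_0^1(1-s)^n(\partial_u^{n-1}\rho)(\cdot-sw\zeta u)\,\mathrm ds\Big].$$
For small $w$, we have $|R|\le C|w|^{n+1}\chi$, with $C$ independent of $\zeta$. By monotonicity,
$$\tilde F\big(\mu_*+P-C|w|^{n+1}\partial_u^2\chi\big)\le\Psi(w\zeta)\le\tilde F\big(\mu_*+P+C|w|^{n+1}\partial_u^2\chi\big).$$
Both outer perturbations of $\mu_*$ lie in a small neighborhood of $0$ in $\mathcal E$, where $\tilde F$ is smooth. Hence $\Psi(w\zeta)=\tilde F(\mu_*+P)+O(|w|^{n+1})$.

Finally, $\tilde F(\mu_*+P)$ is a fixed smooth function of $(m_2w^2,\dots,m_nw^n)$. Its partial derivative at the origin with respect to $m_qw^q$ is $(-1)^q\kappa/q!\ne0$. Since $|m_j|\le1$, its Taylor expansion yields equation A.1. ∎

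We now realize these perturbations with independent factors.

**Proposition A.4.** *Let $T,X_1,\dots,X_d$ be independent, let $\xi$ be a centered function of them with $|\xi|\le1$, and let $\zeta_I=\mathrm E[\xi\,|\,T,X_I]$. For $|w|\le w_0$, the set function $I\mapsto\Psi(w\zeta_I)$ is an average of set functions of the kind in proposition A.1.*

*Proof.* Fix a realization of $\nu$. Independently of $(T,X_1,\dots,X_d)$, draw $Z_0\sim\nu$ and $B\in\{0,1\}$ such that $\mathrm P(Z_0\in\mathrm dz,\,B=1)=\rho(z)\,\mathrm dz$. This is possible because $\rho\le\nu$.

Set $X_0=(Z_0,B,T)$, and draw $Y$ from the distribution $Z_0+Bw\xi u\in K$. This vector is centered, so $Y\sim\pi$. The conditional law of $Y$ given $(X_0,X_I)$ is $Z_0+Bw\zeta_Iu$, which is distributed as $\nu+\sigma_{w\zeta_I}$. Thus $\mathrm{DM}((X_0,X_I),Y)=F(\nu+\sigma_{w\zeta_I})$. It remains to average over $\nu$. ∎

### A.3 Proof of Theorem 3.1

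In (i) and (ii), the $X_i$ are independent fair signs.

(i). Apply proposition A.3 with $q=n=3$. Then $c_0$ is constant, $c_1=0$, $c_2$ is proportional to $m_2$, and $c_3=\kappa' m_3$ with $\kappa'\ne0$. Take $T$ constant and
$$\xi=(X_1X_2+X_1X_3+X_2X_3)/3 .$$
The moments $(m_2,m_3)$ of $\zeta_I$ are $(0,0)$ for $|I|\le1$, $(1/9,0)$ for $|I|=2$, and $(1/3,2/9)$ for $|I|=3$. The Möbius coefficient of $I\mapsto\Psi(w\zeta_I)$ at $\{1,2,3\}$ is therefore $\frac29\kappa'w^3+O(w^4)$. It is negative for a small $w$ of suitable sign. Propositions A.4 and A.1 conclude.

(ii). Fix $n\ge q$, and let $\theta$ achieve $\lambda_q$. Take $T$ uniform over the $q$ angles $2\pi j/q$, $0\le j<q$, and
$$\xi=\cos\Big(T+\theta\sum_{i=1}^dX_i\Big),\qquad\text{so that}\qquad\zeta_I=(\cos\theta)^{d-|I|}\cos\Big(T+\theta\sum_{i\in I}X_i\Big).$$
This product of phases is in the spirit of the construction of Mermin (1990).

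Averaging over $T$ removes all frequencies which are not multiples of $q$. So $\xi$ is centered, and for all real $x$,
$$\mathrm E\cos^\ell(T+x)=e_\ell\quad(\ell<q),\qquad \mathrm E\cos^q(T+x)=e_q+2^{1-q}\cos qx,$$
where the constants $e_\ell$ do not depend on $x$. With $a=\cos^q\theta$ and $b=\cos q\theta$, the moments of $\zeta_I$ are then
$$m_\ell=e_\ell(\cos\theta)^{\ell(d-|I|)}\quad(\ell<q),\qquad m_q=a^{d-|I|}\big(e_q+2^{1-q}b^{|I|}\big).$$
Since $c_q$ is homogeneous of weight $q$,
$$c_q(\zeta_I)=\kappa_1a^{d-|I|}+\kappa_2\,a^{d-|I|}b^{|I|},$$
where $\kappa_1$ and $\kappa_2\ne0$ depend neither on $d$ nor on $I$.

The set function $a^{d-|I|}b^{|I|}$ has Möbius coefficients $a^{d-|I|}(b-a)^{|I|}$. Its norm is thus $(a+|b-a|)^d\ge\lambda_q^d$. The same computation shows that $a^{d-|I|}$ has norm $1$. Therefore
$$\|I\mapsto c_q(\zeta_I)\|\ge|\kappa_2|\lambda_q^d-|\kappa_1| .\tag{A.2}$$

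To isolate this coefficient, solve the Vandermonde system $\sum_{j=1}^{n+1}\gamma_jj^\ell=1_{\{\ell=q\}}$, for $0\le\ell\le n$. For $0<w\le w_0/(n+1)$, equation A.1 gives
$$\sum_j\gamma_j\Psi(jw\zeta_I)=c_q(\zeta_I)\,w^q+O(w^{n+1}),$$
uniformly in $d$ and $I$. We take norms, and use propositions A.4 and A.1 together with equations 1.1 and A.2. This yields
$$w^q\big(|\kappa_2|\lambda_q^d-|\kappa_1|\big)\le C\,W_{d+2}+C\,3^dw^{n+1},$$
with $C$ independent of $d$ and $w$.

For large $d$, choose $w=3^{-d/(n+1-q)}$, so that $3^dw^{n+1}=w^q$. Since $\lambda_q>1$, we obtain
$$\liminf_dW_d^{1/d}\ge\lambda_q\,3^{-q/(n+1-q)} .$$
The left-hand side does not depend on $n$, and we let $n\to\infty$.

(iii). Let $q\to\infty$ in (ii). The matching upper bound is $W_d\le3^d\,\mathrm{DM}(Y,Y)$.

*Optimality of $\sqrt2$.* Choose $\mathcal C\subset\mathcal Y$ with $0<\pi(\mathcal C)<1$. Let $\xi=1_{\mathcal C}(Y)-\pi(\mathcal C)$ and
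$$\mathrm{DM}(X,Y)=\mathrm E\big(\mathrm E[\xi|X]^3+3\,\mathrm E[\xi|X]^2\big).$$
The function $z^3+3z^2$ is convex over $[-1,1]$, so this measure is admissible, with the partition $\{\mathcal C,\mathcal Y\setminus\mathcal C\}$ in (iii). Its degree is three: reflecting a skewed centered law supported near $0$ changes its value and keeps the first two moments.

The quadratic part contributes at most $3$ to $W_d$. For the cubic part, let $\xi=\sum_J\xi_J$ be the orthogonal Hoeffding decomposition in a given model, so that $\mathrm E[\xi|X_I]=\sum_{J\subset I}\xi_J$. Then
$$h(I)\overset{\text{def}}=\mathrm E\big(\mathrm E[\xi|X_I]^3\big)=\mathrm E\big(\xi\,\mathrm E[\xi|X_I]^2\big)=\sum_{J,J'\subset I}\mathrm E(\xi\,\xi_J\xi_{J'}),$$
whence $\hat h(I)=\sum_{J\cup J'=I}\mathrm E(\xi\,\xi_J\xi_{J'})$. Let $s_I\in\{-1,1\}$ be the sign of $\hat h(I)$. By orthogonality, the bound $|\xi|\le1$ and the Cauchy–Schwarz inequality,
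$$\|h\|=\sum_J\mathrm E\Big(\xi\,\xi_J\sum_{J'}s_{J\cup J'}\xi_{J'}\Big)\le\sum_J\|\xi_J\|_2\,\|\xi\|_2\le2^{d/2}.\qquad∎$$

### A.4 Proof of Theorems 3.2 and 4.1

The space $\mathcal Y$ is again general. We use the following *switch*.

Take independent pairs $(X_j,Y_j)_{1\le j\le d}$, with centered pick-and-freeze laws $\Gamma_j$. Independently, take $Y_0\sim\pi$ and an independent index $X_0\in\{0,\dots,d\}$, with $\mathrm P(X_0=j)=s_j$ for $j\ge1$. Set $Y=Y_{X_0}$. Conditioning on $X_0$ shows that $Y\sim\pi$ and
$$\Gamma\big((X_0,X_I),Y\big)=\sum_{j\in I}s_j\Gamma_j .\tag{A.3}$$
In particular, $\mathcal R$ is convex and contains $0$.

Suppose that $\mathrm{DM}=G(\Gamma)$ is admissible. Then $g(s)\overset{\text{def}}=G(\sum_js_j\Gamma_j)$ is continuous over the simplex $\mathcal S=\{s\ge0:\sum_js_j\le1\}$. Indeed, write $X_0$ as a function of $s$ and of a uniform variable $U$, by inversion. Then apply condition (ii) with $X=(U,X_1,\dots,X_d)$.

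The Bernstein polynomials of $g$ therefore converge to $g$ uniformly over $\mathcal S$. With $\Delta_j$ the forward difference of step $1/n$ in $s_j$, they are
$$B_ng(s)=\Big(1+\sum_js_j\Delta_j\Big)^ng(0)=\sum_{|\alpha|\le n}\frac{n!}{\alpha!\,(n-|\alpha|)!}\,\Delta^\alpha g(0)\,s^\alpha .\tag{A.4}$$
The passage from differences to power series below is the classical argument for absolutely monotone functions (Bernstein, 1929).

*Proof of theorem 3.2, necessity.* Let DM be decomposable. By theorem 3.1 (i), $\mathrm{DM}=G(\Gamma)$ for some function $G$.

Consider the switch with $\alpha_j$ independent copies of the $j$-th pair, each selected with probability $1/n$. By equation A.3, its top Möbius coefficient is $\Delta^\alpha g(0)$. By proposition A.1, all the coefficients in equation A.4 are then nonnegative.

Since $B_ng\le\max g$ over $\mathcal S$, each coefficient is bounded in $n$. Along a subsequence, they all converge to limits $a_\alpha\ge0$. For $s\in t\mathcal S$ with $t<1$, the terms with $|\alpha|\ge\ell$ add up to at most $t^\ell\max g$, uniformly in $n$. Hence $g(s)=\sum_\alpha a_\alpha s^\alpha$ over $t\mathcal S$. By continuity and monotone convergence, this extends to $\mathcal S$. The coefficients are uniquely determined by $g$.

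Define $G_\ell(\Gamma_1,\dots,\Gamma_\ell)$ as $1/\ell!$ times the coefficient of $s_1\cdots s_\ell$ in $G(\sum_{j\le\ell}s_j\Gamma_j)$. It is symmetric and nonnegative.

Suppose that $\Gamma_1=t'\Gamma'+t''\Gamma''$, with $t',t''\ge0$ and $t'+t''\le1$. Substituting $(t's_1,t''s_1)$ in the series associated with $(\Gamma',\Gamma'',\Gamma_2,\dots,\Gamma_\ell)$ gives
$$G_\ell(\Gamma_1,\Gamma_2,\dots)=t'G_\ell(\Gamma',\Gamma_2,\dots)+t''G_\ell(\Gamma'',\Gamma_2,\dots).$$
Thus $G_\ell$ extends to the cone generated by $\mathcal R$, additively and homogeneously in each argument. By taking differences, it extends to a multilinear form over the span.

Finally, if $G(s\Gamma)=\sum_\ell a_\ell s^\ell$, then the coefficient of $s_1\cdots s_\ell$ in $G((s_1+\dots+s_\ell)\Gamma)$ is $\ell!\,a_\ell$. So $a_\ell=G_\ell(\Gamma,\dots,\Gamma)$. Since $G(0)=0$, taking $s=1$ gives equation 3.1.

*Sufficiency.* Fix a model and a partition $\mathcal Q$. In the coordinates of § A.1, let $Z$ represent the Dirac mass at the cell of $Y$, and let $Z=\sum_{J\neq\emptyset}Z_J$ be its Hoeffding decomposition.

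The measure $\Gamma(X_I,Y^{\mathcal Q})$ is a fixed linear function $\Lambda$ of the covariance matrix of $\mathrm E[Z|X_I]$. It thus equals $\sum_{J\subset I}\Gamma_J$, where $\Gamma_J=\Lambda(\operatorname{Cov}Z_J)$. Each $Z_J$ is bounded and centered, so a small multiple of it has its law in $\mathcal M$. Hence $\Gamma_J$ is a nonnegative multiple of an element of $\mathcal R$.

By equation 3.1, the Möbius coefficient of $I\mapsto\mathrm{DM}(X_I,Y^{\mathcal Q})$ at $I$ is
$$\sum_{\ell\ge1}\ \sum_{J_1\cup\dots\cup J_\ell=I}G_\ell(\Gamma_{J_1},\dots,\Gamma_{J_\ell})\ge0 .$$
Condition (iii) transfers this inequality to $Y$. ∎

*Proof of theorem 4.1.* Suppose $W<+\infty$. By theorem 3.1 (ii), the degree is at most two. We have $\mathrm P(Y^{(1)}=Y^{(2)}=1)=p^2+p(1-p)\eta^2$, so $\Gamma(X,Y)=\eta^2(X,Y)\,\Gamma(Y,Y)$. Therefore $\mathrm{DM}=g(\eta^2)$, where $g$ is continuous over $[0,1]$ and $g(0)=0$.

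The switch between $n$ copies of $(Y,Y)$, with equal probabilities, gives $h(I)=g(|I|/n)$. By proposition A.1,
$$\sum_{\ell=0}^n\binom n\ell|\Delta^\ell g(0)|=\|h\|\le W .$$
By equation A.4, the left-hand side is the sum of the absolute values of the coefficients of $B_ng$. Along a subsequence, these coefficients converge to limits $a_\ell$ with $\sum_\ell|a_\ell|\le W$. Then $g(s)=\sum_\ell a_\ell s^\ell$ for $s<1$, and for $s=1$ by continuity. If DM is decomposable, all the coefficients are nonnegative, and so are their limits.

Conversely, $\eta^2(X_I,Y)=\sum_{J\subset I}S_J$, where the Sobol' indices $S_J$ are nonnegative and add up to one. The terms of $(\eta^2)^\ell$ are $\sum_{J_1\cup\dots\cup J_\ell=I}S_{J_1}\cdots S_{J_\ell}$, and they have the same two properties. Hence $W\le\sum_\ell|a_\ell|$, and nonnegative coefficients give a decomposable measure. ∎

### A.5 Proof of the Corollaries

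**Proposition A.5.** *For finite $\mathcal Y$, an average separation of degree at most $q$ has a function $\psi$ which is polynomial of degree at most $q$ over $K$.*

*Proof.* Let $\tau\ne0$ be a finitely supported signed measure over $K$ which annihilates these polynomials. After rescaling, its positive and negative parts are probability measures with equal moments up to order $q$.

Mix both, in the same proportion, with a Dirac mass at a small negative multiple of their common barycenter. This gives two elements of $\mathcal M$ with equal moments up to order $q$, so $\int\psi\,\mathrm d\tau=0$. By finite-dimensional duality, $\psi$ is such a polynomial. ∎

*Proof of corollary 3.1.* Theorem 3.2 gives (d) ⇒ (a), which is the result of Da Veiga (2021). Clearly (a) implies (b) and (c). By theorem 3.1, each of these implies that the degree is at most two. It remains to deduce (d).

Apply proposition A.5 to each $\mathrm{DM}^{\mathcal Q}$. It shows that $\psi$ is quadratic over the distributions whose density with respect to $\pi$ is constant on the cells of $\mathcal Q$. The union of these simplices is weakly dense, and any finite number of its points lie in one of them. Consequently, the bounded continuous function
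$$b(\mathrm Q,\mathrm Q')\overset{\text{def}}=2\,\psi\Big(\frac{\mathrm Q+\mathrm Q'}2\Big)-\frac{\psi(\mathrm Q)+\psi(\mathrm Q')}2$$
is affine in each argument, and $b(\mathrm Q,\mathrm Q)=\psi(\mathrm Q)$.

Let $k_0(y,y')=b(\delta_y,\delta_{y'})$. By density of the finitely supported distributions, $\psi(\mathrm Q)=\int k_0\,\mathrm d\mathrm Q^{\otimes2}$. Convexity gives $\int k_0\,\mathrm d(\mathrm Q-\mathrm Q')^{\otimes2}\ge0$. The kernel
$$k(y,y')=\int k_0\,\mathrm d\big((\delta_y-\pi)\otimes(\delta_{y'}-\pi)\big)$$
is thus bounded, continuous and positive semidefinite. Since $\psi(\pi)=0$ and $\Gamma$ has null marginals, $\mathrm{DM}=\int k_0\,\mathrm d\Gamma=\int k\,\mathrm d\Gamma$. ∎

*Proof of corollary 3.2.* These measures are bounded, so equation 1.1 gives the upper bound.

For the lower bound, let $\phi$ be the generator of the divergence, and take a partition into two cells of probabilities $p$ and $1-p$. Redrawing within the cells leaves the likelihood ratio unchanged. So $\mathrm{DM}^{\mathcal Q}$ is the average separation with
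$$\psi(t)=p\,\phi\Big(\frac tp\Big)+(1-p)\,\phi\Big(\frac{1-t}{1-p}\Big),$$
where $t$ is the conditional probability of the first cell.

For the total variation, $\psi$ has a corner at $p$. In the other two cases, its derivative is unbounded near $0$. By proposition A.5, $\mathrm{DM}^{\mathcal Q}$ has infinite degree. The lower bounds of § A.3 apply to it, and pass to DM as explained in § A.1. ∎

### A.6 Proof of Theorem 4.2

Let $p_\beta=\mathrm P(X\in\beta A)$. We use the Gaussian large deviation bounds. For closed $E$, the upper limit of $\beta^{-2}\log\mathrm P(X\in\beta E)$ is at most $-\inf_E|x|^2/2$. For open $E$, its lower limit is at least this value.

They give $\log(1/p_\beta)\sim\beta^2|x^*|^2/2$. Removing from $A$ an open ball around $x^*$ strictly increases the infimum. Therefore $X/\beta\to x^*$ in probability, conditionally on $Y_\beta=1$.

(i). Let $X'$ be obtained from $X$ by redrawing the coordinates outside $I$. Then
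$$\eta^2(X_I,Y_\beta)=\frac{\mathrm P(X'\in\beta A\mid Y_\beta=1)-p_\beta}{1-p_\beta}.$$
Conditionally on $Y_\beta=1$, the vector $X'/\beta$ tends in probability to $(x_I^*,0)$. If $r_I<1$, this point has a smaller norm than $x^*$, so it lies outside the closed set $A$. Hence $\eta^2(X_I,Y_\beta)\to0$. Theorem 4.1 gives $\mathrm{DM}^\beta\le W(\mathrm{DM}^\beta)\,\eta^2$, which concludes.

(ii). For independent factors and $i\notin J$, the chain rule gives
$$\mathrm{MI}(X_{J\cup\{i\}},Y)-\mathrm{MI}(X_J,Y)=\mathrm{MI}\big(X_i,(Y,X_J)\big).$$
This is nondecreasing in $J$, which is supermodularity.

Next, $\mathrm{MI}(Y_\beta,Y_\beta)\sim p_\beta\log(1/p_\beta)$. Suppose $r_I>0$, take $0<t<|x_I^*|$, and let $E_\beta=\{|X_I|\ge\beta t\}$. The data-processing inequality for the Kullback–Leibler divergence gives
$$\frac{\mathrm{MI}(X_I,Y_\beta)}{p_\beta}\ge\mathrm{KL}\big(\mathrm P_{X_I|Y_\beta=1},\mathrm P_{X_I}\big)\ge\mathrm P(E_\beta\mid Y_\beta=1)\log\frac1{\mathrm P(E_\beta)}-\log2 .$$
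The right-hand side is $(1+o(1))\beta^2t^2/2$. Letting $t\uparrow|x_I^*|$, the normalized mutual information has lower limit at least $r_I$. This is trivially true when $r_I=0$.

The same bound holds for the complementary group, with $1-r_I$. By supermodularity, the two normalized values add up to at most one. Both therefore converge to their lower bounds.

(iii). The critical event has the form $\{\langle v,X\rangle\ge t\}$, with $v=x^*/|x^*|$ and $t=\beta|x^*|$. Keep $t$ fixed, and let the dimension and the unit vector $v$ vary. This leaves the critical probability unchanged.

The law of the conditional critical probability given $X_I$ depends only on $r=|v_I|^2$. By proposition A.2, $\mathrm{DM}^\beta(X_I,Y)=g(r)$ for a single function $g$, with $g(0)=0$ and $g(1)=1$. By condition (i), $g$ is nondecreasing.

Take now $n$ equal coefficients in $v$. Supermodularity says that the sequence $g(j/n)$ is convex in $j$, so $g(j/n)\le j/n$. By monotonicity, $g(r)\le r$ for all $r\in[0,1]$. ∎
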